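# Fillers And The Cotriple Model For The Remainder

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The additive Goodwillie tower $\{P_n^dF(X)\}$ of a homotopy functor $F$ from pointed spaces to pointed spaces is built from the values of $F$ on finite coproducts of $X$. It was introduced by Mauer-Oats [MO1], and it agrees with Goodwillie's tower when $F(X\wedge -)$ commutes with realizations. The main theorem of [MO1, Chapter 9] describes its remainder by means of the cotriple $\bot_{n+1}$, the diagonal of the $(n+1)^{\text{st}}$ cross effect. If $F$ has connected values or group values on coproducts of $X$, then

$$\|\bot_{n+1}^{*+1}F(X)\|\longrightarrow F(X)\longrightarrow P_n^dF(X)\tag{1.1}$$

is a fibration sequence whose second map is surjective on $\pi_0$. The published version [MO2] allows grouplike $H$-spaces in place of groups. These hypotheses often fail on the boundary of the radius of convergence. The free loop space of $S^1\vee S^1$, for example, is neither connected nor an $H$-space.

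Some hypothesis is unavoidable: we will see that for $n\ge1$, no cotriple formed from the values on coproducts computes the remainder of every functor. The condition we propose is that $F$ *has fillers*. This means that on certain cubes of coproducts of $X$, every compatible family of points at the non-initial vertices comes from a point at the initial vertex. The condition involves no multiplication and no basepoint. It holds under each of the earlier hypotheses. It also holds for functors with a Mal'tsev operation up to homotopy, and for $\operatorname{Map}_*(A,-)$ when $\dim A\le d$ and $X$ is $(d-1)$-connected, with $d\ge1$.

Our main result, Theorem 5.1, is that (1.1) is a fibration sequence, surjective on $\pi_0$, whenever $F$ has fillers. In this generality the fibers of $F(X)\to P_n^dF(X)$ over different components need not be equivalent. The theorem identifies all of them, using a second cotriple.

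We then show that the condition is the right one. Theorem 6.1 says that for a reduced functor whose additive tower converges, fillers are *necessary* as well as sufficient for these conclusions. The same holds for a reduced analytic functor within its radius of convergence. As a consequence we extend Segal's description of connective spectra [Se] to every degree: reduced $n$-excisive functors to spaces with connective derivatives are the same as reduced $n$-additive $\Gamma$-spaces with fillers.

The cotriple approach originates with Johnson and McCarthy [JM], for functors to chain complexes. Bauer, Johnson and McCarthy [BJM] extended it to unbased source categories, with values in spectra. For recent comparisons of polynomial and excisive functors with stable target, see Arone [Ar]. For functors to spaces, [MO2] is the most general earlier form of (1.1) that we know.

Several of our ideas have antecedents. In [BJM] and Eldred's appendix to it, the cotriple resolution is compared, stably and at an initial object, with the fibers of the maps $F\to T_n^kF$. We use the same fibers. Filling conditions for cross-effect cubes of groups and of connected spaces appear as lemmas in [MO1, §8.3]. The link between Mal'tsev operations and the Kan condition is classical [CKP]; see [BP] for a homotopical treatment. Our hypothesis, and the equivalence relation described after Theorem 5.1, are analogs of corner completion and of the canonical equivalence relations on a nilspace [AS].

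Section 2 fixes conventions and records the results we quote. Section 3 introduces fillers, and Section 4 treats the two cotriples. Section 5 proves the main theorem, without using the earlier cases of (1.1). Section 6 proves the converse, and Section 7 gives consequences.

## 2. Cubes, Realizations, And Towers

We work in the $\infty$-categories of spaces and of functors to spaces. Thus limits, colimits and fibers are the homotopy invariant ones. A space is *$k$-connective* if it is $(k-1)$-connected, and a map is *$k$-connected* if all of its fibers are $k$-connective. In particular, a $0$-connected map is a surjection on $\pi_0$.

### 2.1 Cubes

An $I$-cube $\mathcal X$ is a functor on the subsets of a finite set $I$. Put $M\mathcal X=\lim_{U\ne\emptyset}\mathcal X(U)$, and call $\mathcal X(\emptyset)\to M\mathcal X$ the *gap map*. The cube is *$k$-Cartesian* if this map is $k$-connected. For a pointed cube, the fiber of the gap map is the total fiber $\operatorname{tfib}\mathcal X$. If $\mathcal X$ is written as a map of cubes $\mathcal Y\to\mathcal Z$, then

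$$M\mathcal X\simeq M\mathcal Y\times_{M\mathcal Z}\mathcal Z(\emptyset).\tag{2.1}$$

A map of $(n+1)$-cubes that is $e$-connected at each $U\neq\emptyset$ is $(e-n)$-connected on $M$, because the indexing poset has dimension $n$.

### 2.2 Realizations

Write $\|A\|$ for the colimit of a simplicial space $A$. A multisimplicial space has the same realization as its diagonal. A map $B\to C$ of simplicial spaces is a *Kan fibration* if

$$B_q\to \operatorname{Map}(\Lambda^q_k,B)\times_{\operatorname{Map}(\Lambda^q_k,C)}C_q$$

is surjective on $\pi_0$ for all $q\ge1$ and $0\le k\le q$.

**Theorem 2.2.** *Realization preserves a pullback $A\times_CB$ of simplicial spaces in each of the following cases:*

1. *$B\to C$ is a Kan fibration* (Mazel-Gee [MG]; see §0.1 there);
2. *all $B_q$ and all $C_q$ are connected* (Bousfield–Friedlander [BF, Theorem B.4]). $\square$

Let $\mathcal F$ be the category of finite pointed sets. A functor is *reduced* in a variable if it is contractible whenever that variable is a point.

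**Lemma 2.3.** *Let $H$ be a functor from $\mathcal F^m$ to $e$-connective pointed spaces or spectra, with $e\ge0$, that is reduced in each variable. Let $Y$ be a finite pointed simplicial set with $Y_p=*$ for $p<k$. Then $\|H(Y_\bullet,\dots,Y_\bullet)\|$ is $(e+mk)$-connective.*

*Proof.* Suppose a pointed simplicial object is $e$-connective in every degree and contractible in degrees below $k$. The skeletal filtration builds its fat realization from cells of dimension at least $e+k$. Apply this in each of the $m$ simplicial directions in turn. $\square$

### 2.3 The Two Towers

Let $N=\{0,\dots,n\}$. Let $C$ be the simplicial set made of $n+1$ edges joining a vertex $c$ to the points of $N$. For $U\subset N$, put $J_U=C_+/U_+$. The vertex $c$ gives maps $S^0\to J_U$. The cube $J$ is strongly co-Cartesian, with $J_\emptyset\simeq S^0$ and $J_{\{i\}}\simeq *$. So for a functor $G$ from finite pointed complexes to pointed spaces, Goodwillie's constructions are

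$$T_nG(Y)=\lim_{U\ne\emptyset}G(Y\wedge J_U),\qquad P_nG=\operatorname{colim}_jT_n^jG.$$

The map $T_n^jG(Y)\to T_n^{j+1}G(Y)$ is the limit, over nonempty $U_1,\dots,U_j\subset N$, of the maps

$$G(Y\wedge W)\to T_nG(Y\wedge W),\qquad W=J_{U_1}\wedge\dots\wedge J_{U_j}.\tag{2.4}$$

Each such $W$ is equivalent to a finite, possibly empty, wedge of $j$-spheres.

**Theorem 2.5** (Goodwillie [G3, §§1–5]). *The map $G\to P_nG$ is universal among maps to $n$-excisive functors. If $G$ is reduced and $n\ge1$, there is a fibration sequence $P_nG\to P_{n-1}G\to B_nG$ with*

$$B_nG(Y)=\Omega^\infty\Sigma(\partial_nG\wedge Y^{\wedge n})_{h\Sigma_n},$$

*where the spectrum $\partial_nG$ is the $n^{\text{th}}$ derivative. The $n^{\text{th}}$ cross effect of $D_nG=\Omega B_nG$ is $\Omega^\infty(\partial_nG\wedge Y_1\wedge\dots\wedge Y_n)$.* $\square$

By a *$\Gamma$-space* we mean any functor $F$ from $\mathcal F$ to pointed spaces, reduced or not. Its left Kan extension $LF$ to finite pointed complexes satisfies $LF(Y)\simeq\|F(Y_\bullet)\|$ for finite pointed simplicial sets $Y$ [MO2, §3]. We say that $G$ *commutes with realizations* if $L(G|_{\mathcal F})\to G$ is an equivalence. Put

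$$P_n^dF=(P_nLF)|_{\mathcal F}.$$

A homotopy functor $F$ and a space $X$ give a $\Gamma$-space $F_X(S)=F(X\wedge S)$. The additive approximation of [MO1] is then $P_n^dF(X\wedge S)\simeq(P_n^dF_X)(S)$. Hence (1.1) is a statement about $\Gamma$-spaces.

## 3. Functors With Fillers

This section states our hypothesis and checks it in examples.

### 3.1 Split Cubes

**Definition 3.1 (Split cube).** Every $0$-cube is *split*. A cube of positive dimension is *split* if, in some direction, it is a map of cubes $\mathcal Y\to\mathcal Z$ that has a section and whose source $\mathcal Y$ is split.

Functors preserve split cubes. By induction on dimension, retracts of split cubes are split. In particular $\mathcal Z$ is split. A second induction shows that faces of split cubes are split: a face lies in $\mathcal Y$, or lies in $\mathcal Z$, or is a restriction of $\mathcal Y\to\mathcal Z$ to a face of $\mathcal Y$.

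A *collapse cube* has the form $U\mapsto S/\bigcup_{i\in U}A_i$, for pointed subsets $A_i$ of a finite pointed set $S$. The smash product of two collapse cubes, indexed by the disjoint union of their directions, is a collapse cube.

**Lemma 3.2.**

1. *Collapse cubes are split.*
2. *Let $\mathcal Y$ be a cube of pointed simplicial sets such that $\mathcal Y_q$ is split, and let $k\in[q]$. Then the cube $(U,V)\mapsto\mathcal Y(V)([q]-U)$, where $U\subset[q]-\{k\}$, is split.*

*Proof.* (1) In any direction, the inclusion of the uncollapsed elements is a section. The source is again a collapse cube.

(2) For an interval $I\subset[q]$ containing $k$, let $\mathcal X_I$ be the face on which $U\cap I=\emptyset$. Then $\mathcal X_{[q]}=\mathcal Y_q$ is split. If $I\ne[q]$, choose $j\notin I$ adjacent to some $j'\in I$. In direction $j$, the cube $\mathcal X_I$ is a map with source $\mathcal X_{I\cup\{j\}}$. The retractions $[q]-U\to[q]-U-\{j\}$ sending $j$ to $j'$ are monotone and natural in $U$, so they induce a section. Downward induction on $I$ shows that $\mathcal X_{\{k\}}$ is split. $\square$

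**Hypothesis 3.3 (Fillers).** A $\Gamma$-space $F$ *has fillers* if $F\mathcal X$ is $0$-Cartesian for every split cube $\mathcal X$ in $\mathcal F$. A homotopy functor $F$ has fillers *on coproducts of $X$* if $F_X$ has fillers.

**Example 3.4.** The first projection and the fold map $S^0\vee S^0\to S^0$ form a square with terminal vertex $*$. It is split by the inclusion of the second summand. We call it the *shear square*. For the $\Gamma$-set of a commutative monoid, its gap map is $(a,b)\mapsto(a,a+b)$. This is surjective only if the monoid is a group.

### 3.2 Connected Or Group Values Imply Fillers

**Lemma 3.5.** *For $k\ge1$, a split cube of pointed $k$-connective spaces is $k$-Cartesian.*

*Proof.* This is clear for $0$-cubes. Let $\mathcal X=(\mathcal Y\to\mathcal Z)$ be as in Definition 3.1. By induction $\mathcal Y$ and $\mathcal Z$ are $k$-Cartesian, so $M\mathcal Y$ is connected. By (2.1), the map $M\mathcal X\to M\mathcal Y$ has connected fibers. Hence $M\mathcal X$ is connected, and it suffices to examine $\operatorname{tfib}\mathcal X$. This is the fiber of $\operatorname{tfib}\mathcal Y\to\operatorname{tfib}\mathcal Z$, which is a map of $k$-connective spaces with a section. It is therefore $k$-connective. $\square$

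**Proposition 3.6.** *A $\Gamma$-space $F$ has fillers in each of the following cases.*

1. *$F=\operatorname{Map}_*(A,E(-))$, where $A$ is a pointed complex of dimension at most $d$, the values of $E$ are $d$-connective, and $d\ge1$.*
2. *There is a natural map $p:F^3\to F$ with natural homotopies $p(a,b,b)\simeq a$ and $p(a,a,b)\simeq b$.*

Case (1) with $A=S^0$ is that of connected values. Case (2) covers groups and the grouplike $H$-spaces of [MO2], with $p(a,b,c)=ab^{-1}c$. It also covers, for instance, functors to nonassociative loops.

*Proof.* (1) The functor $\operatorname{Map}_*(A,-)$ preserves limits, and it takes $d$-connected maps to surjections on $\pi_0$. Apply Lemma 3.5.

(2) Induct on the dimension of $\mathcal X=(\mathcal Y\to\mathcal Z)$. Let $g:Y\to Y'$ and $g:Z\to Z'$ be the gap maps of $F\mathcal Y$ and $F\mathcal Z$. Write $r$ for the maps induced by $\mathcal Y\to\mathcal Z$, and $s$ for those induced by its section. All of these commute with $p$ and with the two homotopies.

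By induction, $g$ is surjective on $\pi_0$. So every component of $MF\mathcal X=Y'\times_{Z'}Z$ contains a point $(gy,z,\gamma)$, where $\gamma$ is a path from $v=rgy$ to $gz$. The three points

$$(gy,ry,1_v),\qquad(sv,ry,1_v),\qquad(sv,z,\gamma)$$

lie in the components hit by $y$, $sry$ and $sz$. The image of $\pi_0Y$ is closed under $p$, so it contains the component of

$$\bigl(p(gy,sv,sv),\ p(ry,ry,z),\ p(1_v,1_v,\gamma)\bigr).$$

Apply the first homotopy to the first coordinate and the second homotopy to the second. This moves the point to $(gy,z,\theta\cdot\gamma)$, where $\theta$ is the loop at $v$ formed by the two paths from $p(v,v,v)$ to $v$. The loop $\theta$ does not depend on $\gamma$. Replacing $\gamma$ by $\theta^{-1}\cdot\gamma$ shows that every component is hit. $\square$

**Lemma 3.7.** *Let $F_0$ have fillers. For $m\ge1$, let $F_m$ be the fiber of a map $F_{m-1}\to B_m$ of $\Gamma$-spaces, where $B_m$ has connected values. Then each $F_m$ has fillers, and so does $\lim F_m$.*

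*Proof.* Let $\mathcal X$ be split. A point of $MF_m\mathcal X$ determines fibers $\phi_m$ and $\phi_{m-1}$ of the gap maps of $F_m\mathcal X$ and $F_{m-1}\mathcal X$. They lie in a fibration sequence

$$\phi_m\to\phi_{m-1}\to\operatorname{tfib}B_m\mathcal X.$$

The base is connected by Lemma 3.5, so $\phi_m\to\phi_{m-1}$ is surjective on $\pi_0$. Thus $\phi_m$ is nonempty, by induction. A fiber of the gap map for $\lim F_m$ is the limit of a tower of such surjections, so it too is nonempty. $\square$

## 4. Cotriples At An Arbitrary Basepoint

Here we define the two cotriples and collect ways of recognizing the functors they resolve. Fix $n\ge0$.

On $\Gamma$-spaces, the cross-effect cotriple $\bot=\bot_{n+1}$ of [MO1, §7.5] is

$$\bot E(Z)=\operatorname{tfib}_{U\subset N}E\Bigl(\bigvee_{i\notin U}Z\Bigr).$$

Its construction uses only finite coproducts, so $(\bot F)_X=\bot(F_X)$.

A *marking* of a pointed object $Z$ is a map $S^0\to Z$. Let $\mathcal F'$ be the category of marked finite pointed sets. A smash product of marked objects is marked, and we mark $J_U$ by $c$. Given a $\Gamma$-space $F$ and a point $x\in F(S^0)$, let $F^x$ be the functor on $\mathcal F'$ that sends $Z$ to $F(Z)$, based at the image of $x$.

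**Definition 4.1 ($\widehat\bot$).** For a functor $E$ from $\mathcal F'$ to pointed spaces, put

$$\widehat\bot E(Z)=\widehat\bot_{n+1}E(Z)=\operatorname{tfib}_{U\subset N}E\Bigl(Z\vee\bigvee_{i\notin U}Z\Bigr),$$

where the wedge is marked in its first summand.

**Lemma 4.2.** *The functor $\widehat\bot$ is a cotriple, with counit induced by the fold map.*

*Proof.* Define $\sigma:\mathcal F'\times\mathcal F^{n+1}\to\mathcal F'$ by $\sigma(Z;Y_0,\dots,Y_n)=Z\vee\bigvee Y_i$. It is left adjoint to the diagonal $\Delta(Z)=(Z;Z,\dots,Z)$. Hence $\Delta^*$ is left adjoint to $\sigma^*$ on functor categories.

The inclusion of the functors reduced in $Y_i$ has a right adjoint, given by the fiber of the map induced by $Y_i\to *$. Doing this for every $i$ gives the total fiber. The cotriple of the composite adjunction is $\widehat\bot$. $\square$

From now through Section 5, the pair $(K,\mathcal B)$ denotes either $(\bot,\mathcal F)$ or $(\widehat\bot,\mathcal F')$. In both cases

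$$KE(Z)=\operatorname{tfib}_UE(Z\wedge I_U)$$

for a collapse cube $I$ that is split in $\mathcal B$: either $I_U=(N-U)_+$ or $I_U=(J_U)_0$. Therefore $K$ commutes with limits and with sequential colimits. By Lemma 3.5, it also preserves the property of having $k$-connective values, for $k\ge1$.

**Definition 4.3 (Resolved).** A functor $E$ from $\mathcal B$ to pointed spaces is *resolved* if $\|K^{*+1}E\|\to E$ is an equivalence.

**Lemma 4.4.** *Let $H(Z;Y_0,\dots,Y_n)$ be a functor from $\mathcal B\times\mathcal F^{n+1}$ to pointed spaces that is reduced in each $Y_i$. Then $E(Z)=H(Z;Z,\dots,Z)$ is resolved.*

*Proof.* The functor $KE$ is resolved, by an extra degeneracy, and retracts of resolved functors are resolved. So it suffices to show that $E$ is a retract of $KE$. For $\widehat\bot$, this is a triangle identity of the adjunction in Lemma 4.2. For $\bot$, use the same adjunction with the variable $Z$ omitted, and apply it to $H(Y_0;Y_0,\dots,Y_n)$. $\square$

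**Lemma 4.5.**

1. *A sequential colimit of resolved functors is resolved.*
2. *Let $E'\to E\to E''$ be a fibration sequence. If $E'$ and $E''$ are resolved and $E''$ has connected values, then $E$ is resolved.*
3. *Let $\mathcal E$ be an $m$-cube of functors whose non-initial vertices are resolved and have $e$-connective values, where $e\ge m\ge1$. Then $M\mathcal E$ is resolved and has $(e-m+1)$-connective values.*

*Proof.* (1) Both $K$ and realization commute with sequential colimits.

(2) Each $K^jE''$ has connected values. By Theorem 2.2(2), applying $\|K^{*+1}-\|$ gives a fibration sequence. It maps to the original sequence by equivalences on the fiber and on the connected base.

(3) The case $m=1$ is trivial. For $m>1$, induction and (2.1) express $M\mathcal E$ as a pullback of three resolved functors with $(e-m+2)$-connective values. This gives the connectivity. The pullback is preserved by $\|K^{*+1}-\|$, again by Theorem 2.2(2). $\square$

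## 5. The Main Theorem

### 5.1 Statement And Outline

**Theorem 5.1.** *Let $F$ be a homotopy functor from pointed spaces to pointed spaces that has fillers (Hypothesis 3.3) on coproducts of $X$, and let $n\ge0$.*

1. *The sequence*
$$\|\bot_{n+1}^{*+1}F(X)\|\to F(X)\to P_n^dF(X)$$
*is a fibration sequence, and its second map is surjective on $\pi_0$.*
2. *For every $x\in F(X)$, the augmentation identifies $\|\widehat\bot_{n+1}^{*+1}(F_X)^x(S^0)\|$ with the fiber of $F(X)\to P_n^dF(X)$ over the image of $x$. Here $S^0$ is marked by the identity.*

*The same statements hold with any $\Gamma$-space that has fillers in place of $F_X$.*

The hypothesis passes from $X$ to $X\wedge S$ for $S\in\mathcal F$, so the conclusions hold on all finite coproducts of $X$. They also determine $\pi_0P_n^dF(X)$. It is the quotient of $\pi_0F(X)$ in which the class of $x$ is the image of $\pi_0\widehat\bot_{n+1}(F_X)^x(S^0)$.

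For the proof, let $F$ be a $\Gamma$-space with fillers, and put $G=LF$ and $T=T_n$. When $K=\widehat\bot$, we fix $x\in F(S^0)$ and base all spaces at its images under the markings. When $K=\bot$, we use the given basepoints and ignore markings.

Since $K$ annihilates $P_n^dF$, it is enough to show that the fiber of $F\to P_n^dF$ is resolved. Section 5.2 uses fillers to compute the fiber of $G\to TG$ one simplicial degree at a time. Section 5.3 deduces that this fiber is resolved, and highly connected on highly connected inputs. Section 5.4 passes from $T$ to $P_n$.

### 5.2 Total Fibers Commute With Realization

**Lemma 5.2.** *Let $\mathcal Y$ be a cube of finite pointed simplicial sets that is split in each degree. Then $G\mathcal Y$ is $0$-Cartesian. Moreover, with any point of $F(\mathcal Y(\emptyset)_0)$ as basepoint, the natural map*

$$\|\operatorname{tfib}F\mathcal Y_\bullet\|\to\operatorname{tfib}G\mathcal Y$$

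*is an equivalence.*

*Proof.* The horn $\Lambda^q_k$ is the union of the faces $\Delta^{[q]-\{i\}}$ with $i\ne k$. Their intersections are the simplices $\Delta^{[q]-U}$. Hence the map that tests the Kan condition for

$$g:F\mathcal Y(\emptyset)_\bullet\to MF\mathcal Y_\bullet$$

at this horn is the gap map of $F$ applied to the cube in Lemma 3.2(2). Since $F$ has fillers, $g$ is a Kan fibration. The same applies to every face of $\mathcal Y$.

Induction on dimension, using (2.1) and Theorem 2.2(1), now gives $\|MF\mathcal Y_\bullet\|\simeq MG\mathcal Y$. So the gap map of $G\mathcal Y$ is $\|g\|$. It is surjective on $\pi_0$ because $g$ is so in degree $0$. Its fiber is computed degreewise, by Theorem 2.2(1) once more. $\square$

We apply this to $U\mapsto Y\wedge J_U$, which is a collapse cube in each degree. Put $A_q=(C_q-N)_+$, marked by $c$, so that $(J_U)_q=A_q\vee(N-U)_+$. Define

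$$H_q(Z;Y_0,\dots,Y_n)=\operatorname{tfib}_UF\Bigl((Z\wedge A_q)\vee\bigvee_{i\notin U}Y_i\Bigr),\qquad E_q(Z)=\operatorname{tfib}_UF\bigl(Z\wedge(J_U)_q\bigr).$$

Then $H_q$ is reduced in each $Y_i$, and $E_q(Z)=H_q(Z;Z,\dots,Z)$. The $E_q$ form a simplicial functor; we will use $H_q$ only with $q$ fixed. For a finite simplicial object $Y$ of $\mathcal B$, the lemma gives

$$\operatorname{fib}\bigl(G(Y)\to TG(Y)\bigr)\simeq\|q\mapsto E_q(Y_q)\|.\tag{5.3}$$

### 5.3 The Fiber Of $G\to TG$ Is Resolved

**Proposition 5.4.** *If $Y$ is equivalent to a finite wedge of $k$-spheres, with $k\geq0$, then $G(Y)\to TG(Y)$ and $G(Y)\to P_nG(Y)$ are $k(n+1)$-connected.*

*Proof.* The first map is surjective on $\pi_0$ by Lemma 5.2, which settles it for $k=0$. For $k\ge1$, choose a model with $Y_p=*$ for $p<k$. Every component of $G(Y)$ then meets $F(Y_0)=F(*)$. Any point of $F(*)$ can serve as the basepoint of the $\Gamma$-space $F$, and Hypothesis 3.3 does not depend on the choice. So it suffices to treat the fiber at the basepoint.

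By (5.3), this fiber is the realization of the bisimplicial space $(p,q)\mapsto E_q(Y_p)$. For fixed $q$, we have the diagonal of

$$(p,p')\mapsto H_q(Y_p;Y_{p'},\dots,Y_{p'}).$$

Realization in $p'$ gives $k(n+1)$-connective spaces, by Lemma 2.3. The remaining realizations preserve this connectivity, which proves the first claim.

It follows that each map (2.4) is $(k+j)(n+1)$-connected. Taking $j$ limits over punctured $(n+1)$-cubes loses at most $jn$. Thus $T^jG(Y)\to T^{j+1}G(Y)$ is $(k(n+1)+j)$-connected, and the second claim follows. $\square$

For a finite simplicial object $W$ of $\mathcal B$, define a functor on $\mathcal B$ by

$$R_W(Z)=\operatorname{fib}\bigl(G(Z\wedge W)\to TG(Z\wedge W)\bigr).$$

**Proposition 5.5.** *The functor $R_W$ is resolved.*

*Proof.* Put $E'_q(Z)=E_q(Z\wedge W_q)$, so that $R_W\simeq\|E'_\bullet\|$ by (5.3). Each $E'_q$ is the diagonal of

$$H_q(Z\wedge W_q;\,Y_0\wedge W_q,\dots,Y_n\wedge W_q),$$

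so it is resolved by Lemma 4.4.

The space $K^jR_W(Z)$ is the total fiber of $G$ applied to the cube

$$(V_1,\dots,V_j,U)\mapsto Z\wedge I_{V_1}\wedge\dots\wedge I_{V_j}\wedge W\wedge J_U.$$

This is a collapse cube in each degree. By Lemma 5.2, the map $\|K^jE'_\bullet\|\to K^jR_W$ is an equivalence. These maps come from applying $K^j$ to the augmentation $E'_\bullet\to R_W$, so they commute with the faces and degeneracies of the cotriple. Interchanging the two realizations gives

$$\|K^{*+1}R_W\|\simeq\bigl\|\,q\mapsto\|K^{*+1}E'_q\|\,\bigr\|\simeq\|E'_\bullet\|\simeq R_W,$$

compatibly with the augmentations. $\square$

### 5.4 Proof Of Theorem 5.1

Surjectivity on $\pi_0$ is the case $k=0$ of Proposition 5.4. Define functors on $\mathcal B$ by

$$\Phi_j=\operatorname{fib}(G\to T^jG),\qquad\Psi_j=\operatorname{fib}(T^jG\to T^{j+1}G).$$

They lie in fibration sequences $\Phi_j\to\Phi_{j+1}\to\Psi_j$. The functor $\Phi_1=R_{S^0}$ is resolved by Proposition 5.5.

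Let $j\ge1$. By (2.4), $\Psi_j$ is obtained from the functors $R_W$, with $W=J_{U_1}\wedge\dots\wedge J_{U_j}$, by $j$ successive limits over punctured $(n+1)$-cubes. These $R_W$ are resolved, and their values are $j(n+1)$-connective by Proposition 5.4. After $i<j$ of the limits, the connectivity is still at least $j(n+1)-in\ge n+1$. So Lemma 4.5(3) applies at every step. Hence $\Psi_j$ is resolved and has $j$-connective values.

Lemma 4.5(2) now shows by induction that every $\Phi_j$ is resolved. By Lemma 4.5(1), so is

$$\Phi=\operatorname{colim}\Phi_j=\operatorname{fib}(F\to P_n^dF).$$

Finally, the cube $U\mapsto Z\wedge I_U$ is strongly co-Cartesian and $P_nG$ is $n$-excisive, so $KP_n^dF\simeq*$. Therefore $K\Phi\to KF$ is an equivalence, and we obtain equivalences over $F$:

$$\|K^{*+1}F\|\xleftarrow{\ \simeq\ }\|K^{*+1}\Phi\|\xrightarrow{\ \simeq\ }\Phi.$$

Evaluation at $S^0$ gives (1) when $K=\bot$, and (2) when $K=\widehat\bot$. $\square$

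## 6. Fillers Are Necessary For Convergent Towers

In this section we prove the converse of the main theorem. Recall from [G2] that a homotopy functor is *$r$-analytic* if there is a constant $c$ with the following property. For every $n\ge1$, it takes strongly co-Cartesian $(n+1)$-cubes whose initial edges are $k_i$-connected, with all $k_i\ge r+1$, to $(\sum k_i-rn+c)$-Cartesian cubes.

**Theorem 6.1.** *Let $F$ be a reduced $\Gamma$-space, and consider the following conditions.*

- (a) *$F$ has fillers.*
- (b) *Both conclusions of Theorem 5.1 hold for $F(S\wedge-)$, for all $S\in\mathcal F$ and all $n$.*
- (c) *$F(S)\to P_n^dF(S)$ is surjective on $\pi_0$, for all $S\in\mathcal F$ and all $n$.*
- (d) *Every derivative $\partial_nLF$ is connective.*

*Then* (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). *If $F\to\lim_nP_n^dF$ is an equivalence, all four conditions are equivalent. If $F=E_X$, where $E$ is $r$-analytic and $X$ is $r$-connected, then* (a) *and* (b) *are equivalent.*

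**Lemma 6.2.** *Let $G$ be a reduced functor on finite pointed complexes, with $\partial_mG$ connective for $m\le n$. Then $P_nG$ commutes with realizations, and its restriction to $\mathcal F$ has fillers. If all derivatives are connective, then $\lim_mP_mG|_{\mathcal F}$ has fillers.*

*Proof.* When $\partial_mG$ is connective, the functor $B_mG$ of Theorem 2.5 has connected values. It also commutes with realizations, because $\Omega^\infty$ does so on connective spectra [MO1, §6.2]. The first claim follows by induction from Theorem 2.2(2). The other two follow from Lemma 3.7. $\square$

**Lemma 6.3.** *Let $F$ be a reduced $\Gamma$-space, put $G=LF$, and let $n\ge1$. Suppose that $\partial_mG$ is connective for $m<n$, and that $F\to P_{n-1}^dF$ is objectwise surjective on $\pi_0$. Then $\partial_nG$ is connective.*

*Proof.* The $\Gamma$-space $G(S^1\wedge-)$ has connected values, so it has fillers. Its left Kan extension is $G(S^1\wedge-)$. Let $Y$ be a finite wedge of $k$-spheres, with $k\ge1$. Proposition 5.4 shows that

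$$G(Y)\to P_mG(Y)\quad\text{is }(k-1)(m+1)\text{-connected for all }m.\tag{$*$}$$

We first check that $\partial_nG$ is bounded below. By $(*)$ for $m=n-1$ and $m=n$, the space $D_nG(Y)$ is $(k-1)n$-connective. The homotopy groups of the cross effect $\Omega^\infty(\partial_nG\wedge S^{nk})$ are summands of those of $D_nG(\bigvee^nS^k)$. Hence $\pi_i\partial_nG=0$ for $-nk\le i<-n$. Since $k$ is arbitrary, this holds for all $i<-n$.

Suppose that the lowest nonzero homotopy group of $\partial_nG$ lies in degree $b$, with $-n\le b<0$. Take $k=n+2$ and $d=nk+b$, so that $2\le d<nk$. Then $D_nG(Y)$ is $d$-connective, by Theorem 2.5.

By $(*)$, the map $G(Y)\to P_nG(Y)$ is $(nk+1)$-connected. So the fiber of $G(Y)\to P_{n-1}G(Y)$ is $d$-connective, with $\pi_d$ equal to $\pi_dD_nG(Y)$. Both $G(Y)$ and $P_{n-1}G(Y)$ are simply connected, by Lemma 2.3 and $(*)$. Define a functor to spectra by

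$$Q=H\mathbb Z\wedge\operatorname{cofib}(G\to P_{n-1}G).$$

The relative Hurewicz theorem gives $\pi_dD_nG(Y)\cong\pi_{d+1}Q(Y)$, naturally in wedges of $k$-spheres. Taking $n^{\text{th}}$ cross effects, we obtain

$$\pi_b\partial_nG\cong\pi_{d+1}\,cr_nQ(S^k,\dots,S^k).$$

By Lemma 6.2, $Q$ commutes with realizations. So does $cr_nQ$, since finite limits of spectra commute with colimits. The surjectivity assumption makes $Q$ $1$-connective on finite sets, and the same then holds for its summand $cr_nQ$. By Lemma 2.3, $cr_nQ(S^k,\dots,S^k)$ is $(nk+1)$-connective. Since $d+1\le nk$, we get $\pi_b\partial_nG=0$, a contradiction. $\square$

*Proof of Theorem 6.1.* Theorem 5.1 gives (a) $\Rightarrow$ (b), and (c) is part of (b). Lemma 6.3 and induction give (c) $\Rightarrow$ (d). If the tower converges, Lemma 6.2 gives (d) $\Rightarrow$ (a).

Now let $F=E_X$ be as in the last assertion, and assume (b). The cubes of spaces that define $\widehat\bot_{n+1}F(S\wedge-)^x$ are strongly co-Cartesian. Their edges collapse wedges of copies of $X$, so they are $(r+1)$-connected. Thus this functor has $e_n$-connective values, where $e_n=n+r+1+c$.

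Once $e_n\ge1$, the same holds for all iterates of $\widehat\bot_{n+1}$, and for their realization. By (b), the map $F(S)\to P_n^dF(S)$ is then $e_n$-connected. So the tower converges, and (a) follows. $\square$

**Example 6.4.** Without a convergence assumption, conclusion (1) alone does not force fillers. Let $\Pi(S)$ be the set of subsets of $S-\{*\}$, made a functor by direct image. Let $\mathbb Z[S]$ be the reduced free abelian group, and put

$$F=(\mathbb Z[-]\times\Pi)/(0\times\Pi).$$

For connected $Y$, the space $L\Pi(Y)$ is a connected idempotent monoid, so it is contractible. Hence $P_n^dF=\mathbb Z[-]$ for $n\ge1$. The map $F\to\mathbb Z[-]$ is surjective, and its fiber over $0$ is a point. So $\bot_{n+1}F\simeq*$ and (1) holds for $n\geq1$. It holds trivially for $n=0$. However, the gap map of the shear square misses the pair $((1,\{1\}),(1,\emptyset))$.

We do not know whether (b) implies (a) for every $\Gamma$-space.

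## 7. Consequences Of The Main Theorem

### 7.1 Mapping Spaces At The Edge Of Convergence

**Corollary 7.1.** *Let $F=\operatorname{Map}_*(A,-)$, where $A$ is a finite pointed complex of dimension at most $d$, with $d\ge1$. Let $X$ be $(d-1)$-connected. Then both conclusions of Theorem 5.1 hold with Goodwillie's $P_nF(X)$ in place of $P_n^dF(X)$.*

*Proof.* Proposition 3.6 provides fillers. The functor $F$ commutes with realizations of simplicial $(d-1)$-connected spaces [MO1, §4.2]. Hence $P_n^dF(X)\simeq P_nF(X)$. $\square$

**Example 7.2.** Taking $A=S^1_+$ covers the free loop space of every connected space. Let $X=S^1\vee S^1$ and $n=1$, so that the approximation is

$$\operatorname{Map}(S^1,X)\to\operatorname{Map}(S^1,\Omega^\infty\Sigma^\infty X).$$

At the constant loop, $\pi_1$ of the fiber surjects onto a subgroup of $\pi_1X$ that contains all commutators. So it is not solvable. The fiber through a generator of $\pi_1X$ involves only essential loops, and these have cyclic centralizers. So all of its fundamental groups are solvable. The two fibers are therefore not equivalent, which shows that conclusion (2) carries information that (1) does not.

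### 7.2 Segal's Theorem In Degree $n$

As in [MO1], call a $\Gamma$-space $F$ *$n$-additive* if the cube defining $\bot_{n+1}F(S)$ is Cartesian for every $S$.

**Corollary 7.3.** *Restriction to $\mathcal F$ and left Kan extension are inverse equivalences between:*

- *reduced $n$-excisive functors from finite pointed complexes to pointed spaces whose derivatives are connective; and*
- *reduced $n$-additive $\Gamma$-spaces with fillers.*

*Proof.* A functor of the first kind restricts to an $n$-additive $\Gamma$-space. By Lemma 6.2, the restriction has fillers, and its left Kan extension is the original functor.

Conversely, let $F$ be of the second kind. The cube $U\mapsto F(\bigvee_{i\notin U}Y_i)$ is a retract of the cube defining $\bot_{n+1}F(\bigvee Y_i)$, so it is Cartesian. In the variable $Y_0$, consider the maps $Z\vee Y_0\to Z\to*$. The second map and the composite induce Cartesian cubes, so the first map does too. That is, $U\mapsto F(Z\vee\bigvee_{i\notin U}Y_i)$ is Cartesian.

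Thus $\widehat\bot_{n+1}F(S\wedge-)^x\simeq*$ for all $S$ and $x$. By Theorem 5.1, every fiber of $F\to P_n^dF$ is contractible. The derivatives of $LF$ are connective by Theorem 6.1, so Lemma 6.2 gives

$$LF\simeq LP_n^dF\simeq P_nLF.$$

Hence $LF$ is of the first kind. Since $L$ is fully faithful, the proof is complete. $\square$

When $n=1$, the first category is that of connective spectra. The second is that of grouplike special $\Gamma$-spaces, by Example 3.4 and Proposition 3.6.

### 7.3 No Cotriple Works For All Functors

**Proposition 7.4.** *Let $n\ge1$. There is no cotriple $K$ on $\Gamma$-spaces such that, for every $F$, the augmentation $\|K^{*+1}F\|\to F$ is the fiber of $F\to P_n^dF$.*

*Proof.* Suppose that $K$ is such a cotriple. The functor $P_nL$ is left adjoint to restriction from $n$-excisive functors, and the unit is $F\to P_n^dF$. For $F=KE$, the augmentation is an equivalence, so the unit is null. By adjunction, $P_nLKE\simeq*$. Left adjoints preserve realizations, so $P_nL\Phi\simeq*$ whenever $\Phi$ is the fiber of a map $F\to P_n^dF$.

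Take $F(S)=S$, so that $LF$ is the identity functor. The map $S\to\pi_0\Omega^\infty\Sigma^\infty S$ is injective, so $\Phi(S)=\Omega P_n\mathrm{Id}(S)$. This $\Gamma$-space is $n$-additive, and it has fillers by Proposition 3.6. By Corollary 7.3,

$$\Phi\simeq P_n^d\Phi\simeq*.$$

On the other hand, $cr_n\Phi(S^0,\dots,S^0)\simeq\Omega^{\infty+1}\partial_n\mathrm{Id}$. The spectrum $\partial_n\mathrm{Id}$ is a wedge of $(n-1)!$ copies of $S^{1-n}$ [Jo]. Infinitely many stable stems are nonzero, so this cross effect is not contractible, a contradiction. $\square$
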